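\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Global Convergence to the Isothermal Sheet for the One-Dimensional Gravitational Vlasov-Poisson-Boltzmann System}
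\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the final state of a self-gravitating gas of hard spheres in one space dimension. For every plane symmetric initial state of finite mass, energy and entropy, the gravitational Vlasov-Poisson-Boltzmann system on the whole line has a global renormalized solution which conserves energy. This solution converges strongly to Spitzer's isothermal sheet with the same mass, energy and center of mass. No smallness, regularity or truncation of the collision kernel is assumed. The main step is a bound, uniform in time, on the energy carried by fast or distant particles. Its proof uses no bound on the density.
\end{abstract}

\tableofcontents

\section{Introduction}

A rarefied gas held together by its own weight obeys the Vlasov-Poisson-Boltzmann system with an attractive field. If the gas is stratified in parallel planes, then in suitable units it has mass one and solves the gravitational Vlasov-Poisson-Boltzmann (gVPB) system
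\begin{align}
&\dt F+v_1\dx F-\dx\Phi\,\partial_{v_1}F=\kappa\Q(F,F),\label{g1}\\
&\Phi=|x|*\rho,\qquad \rho=\int_{\R^3}F\,dv.\label{g2}
\end{align}
Here $F=F(t,x,v)\ge0$ with $(t,x,v)\in\R_+\times\R\times\R^3$, and $\kappa>0$ measures the thickness of the layer in mean free paths. The molecules are hard spheres:
$$
\Q(F,F)=\Q^+(F,F)-\nu(F)F=\int_{\R^3}\int_{\mathbb S^2}|v-v_*|(F'F'_*-FF_*)\,d\omega\,dv_*,
$$
where $d\omega$ is the uniform probability measure, $\nu(F)=\int|v-v_*|F_*\,dv_*$, and
$$
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\omega,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\omega .
$$

The existence theory has been developed mainly for the Boltzmann equation and for plasmas. Renormalized solutions with large data were constructed in \cite{DL1,DL3,Lions,Mis}. Near a constant Maxwellian there are smooth solutions with sharp decay rates \cite{Guo,LYZ}. In one dimension their pointwise behavior was obtained from the Green's function by Liu and Yu \cite{LY} and, for ions with Boltzmann electrons, by Li and Zhong \cite{LZ}. One dimension also admits a large data theory, based on the interaction functional of Bony and Cercignani \cite{Bony,Cer}. It gave strong solutions for truncated kernels \cite{BCP,Wyn}, and Zhu \cite{Zhu} has recently treated true hard spheres. These last works have no force field, and the bound in \cite{Zhu} grows exponentially in time.

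Much less is known about the final state of a large solution. The H-theorem gives convergence along subsequences to some Maxwellian \cite{Des,DD,Lions}. To identify the limit one must know that no energy is lost, either at finite times or as $t\to\infty$. The general theory of renormalized solutions does not provide this, and the quantitative theory of \cite{DV} assumes uniform bounds. For the gVPB system the expected limit is the isothermal sheet of Spitzer \cite{Spi} and Camm \cite{Camm}. Its statistical mechanics was worked out by Rybicki \cite{Ryb}, and relaxation towards it has been studied numerically for the related $N$-sheet model \cite{JW}. However, a vanishing amount of mass could carry a fixed share of the energy into an ever more distant halo, and the entropy would not detect this.

In this paper we rule out such a loss and identify the limit. We prescribe
\begin{equation}\label{g3}
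F(0)=F_0\ge0,\qquad \int F_0\,dxdv=1,\qquad \int(|x|+|v|^2+|\log F_0|)F_0\,dxdv<\infty .
\end{equation}
We assume that $F_0$ is \emph{plane symmetric}, that is, invariant also under rotations of the planes. Thus it depends on $v_\perp=(v_2,v_3)$ only through $|v_\perp|$. After a Galilean transformation,
\begin{equation}\label{center}
\int xF_0\,dxdv=\int v_1F_0\,dxdv=0 .
\end{equation}
The energy, the entropy and the entropy dissipation are
\begin{gather*}
E(F)=\frac12\int|v|^2F\,dxdv+\frac12\iint|x-y|\rho(x)\rho(y)\,dxdy,\qquad H(F)=\int F\log F\,dxdv,\\
\cD(F)=\frac\kappa4\int|v-v_*|(F'F'_*-FF_*)\log\frac{F'F'_*}{FF_*}\,d\omega\,dv_*dvdx .
\end{gather*}
The isothermal sheet of temperature $\theta$ is the equilibrium
\begin{equation}\label{sheet}
M_\theta(x,v)=\frac1{4\theta}\sech^2\Big(\frac x{2\theta}\Big)\frac1{(2\pi\theta)^{3/2}}\exp\Big(-\frac{|v|^2}{2\theta}\Big),\qquad E(M_\theta)=\frac52\theta .
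\end{equation}

\noindent\textbf{Notations}. We put $\D=\dt+v_1\dx-\dx\Phi\,\partial_{v_1}$, $\br x=(1+x^2)^{1/2}$ and $\br{x,v}=(1+x^2+|v|^2)^{1/2}$. The parallel, transverse and total energies of a particle are measured by
$$
p=\br x+\frac{v_1^2}2,\qquad q=\frac{|v_\perp|^2}2,\qquad e=p+q .
$$
We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. We fix a smooth cutoff $0\le\zeta\le1$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. A \emph{renormalized solution} is a nonnegative $F\in C_t(L^1_{x,v})$ of finite energy and entropy such that $\Q^+/(1+F)\in L^1_{\rm loc}$ and $\D\log(1+F)=\kappa\Q/(1+F)$ in distributions.

\medskip
Our first result gives a global solution whose energy cannot escape.

\begin{thm}\label{thm1}
Let $\kappa>0$, and let $F_0$ be plane symmetric and satisfy \eqref{g3}--\eqref{center}. Then \eqref{g1}--\eqref{g3} has a global plane symmetric renormalized solution. It conserves mass, momentum and center of mass, and
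\begin{equation}\label{EH}
E(F(t))=E(F_0),\qquad H(F(t))+\int_0^t\cD(F(s))\,ds\le H(F_0).
\end{equation}
Moreover, for all $t\ge0$ and $R\ge1$,
\begin{equation}\label{tail}
\int\frac{e^2}{R+e}F(t)\,dxdv\le C\int\frac{e^2}{R+t^{3/2}+e}F_0\,dxdv+CR^{-\alpha}.
\end{equation}
Here $\alpha>0$ is an absolute constant, and $C$ depends only on $\kappa$ and on upper bounds for $E(F_0)$ and $H(F_0)$.
\end{thm}

By \eqref{tail}, the energy in $\{e>R\}$ tends to zero as $R\to\infty$, uniformly in time. Integrating \eqref{tail} against $R^{k-2}dR$ also shows that, for $1<k<1+\alpha$, the moment $\int e^kF(t)\,dxdv$ stays bounded for all time if it is initially finite.

Our second result identifies the final state.

\begin{thm}\label{thm2}
Let $F$ be the solution in Theorem \ref{thm1}, and let $\theta=\frac25E(F_0)$. Then
$$
\lim_{t\to\infty}\bigg\{\int(1+|x|+|v|^2)\,|F(t)-M_\theta|\,dxdv+\sup_{x\in\R}\Big|\dx\Phi(t,x)-\tanh\frac x{2\theta}\Big|\bigg\}=0 .
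$$
\end{thm}

The proofs apply as well to any global plane symmetric solution that obeys the pointwise bound in \eqref{class} below. We do not prove uniqueness, regularity or a rate of convergence.

Let us explain the proof of \eqref{tail}. Take a convex function $W(e)$. By Povzner's mechanism \cite{Pov}, it decreases on average when a fast particle hits the bulk of the gas. It may increase when two fast particles collide. Fast particles have little mass, but without a density bound this does not make their collisions rare. The interaction functional controls the collisions in which $|v_1-v_{*1}|$ is comparable to the transverse speeds. It does not see those with $v_1$ close to $v_{*1}$.

Collisions of the latter kind consume transverse energy. We use this to construct a corrector $\Psi\ge0$ such that they decrease $W+\Psi$. But a collision with the bulk replenishes the transverse energy and may increase $W+\Psi$. We therefore test the equation against
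$$
W(e)+\chi\Psi,\qquad 0\le\chi\le1,
$$
where $\chi(t,x,v)$ majorizes the chance that the particle meets another fast particle in its coming flight. The decrease of $\chi$ along the flight pays for switching on the corrector at such a meeting. A particle scattered by the bulk is spread out in both position and velocity, and this makes its value of $\chi$ small on average.

Finally, a particle of energy $e$ returns to the bulk only after a time $\sqrt e$. To obtain a bound uniform in time from this weak damping, we let $W$ depend on the remaining time, as is done for subgeometric Markov processes \cite{DFG}.

Section \ref{s2} contains the inequalities for a single collision. Section \ref{s3} proves \eqref{tail} as an a priori estimate. In Section \ref{s4} we construct the solution and prove both theorems.

\section{Collision analysis}\label{s2}

This section introduces the weights and describes how a collision changes them. Let $\alpha\in(0,1/12)$ be the constant fixed in Lemma \ref{l22}. For $\lambda\ge1$ and $z\ge0$, set
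$$
L(z)=\frac z\lambda\Big(1+\frac z\lambda\Big)^{-1-3\alpha},\qquad W(z)=\int_0^z(z-y)\frac{L(y)}y\,dy .
$$
Uniformly in $\lambda$,
\begin{gather}
-\frac14\le\frac{zL'}L\le1,\qquad z^2|L''|+\lambda|\partial_\lambda L|\lesssim L\le\frac z\lambda,\label{w1}\\
zL\lesssim W\approx\frac{z^2}{\lambda+z},\qquad \lambda|\partial_\lambda W|=\int_0^zL\,dy\lesssim zL,\qquad W'\lesssim z^{1/4}L\quad(z\ge1).\label{w2}
\end{gather}
In particular $\sqrt zL(z)$ is increasing.

Consider two particles at the same position $x$. Put $g=v-v_*$, $\bar e=e+e_*$ and
$$
\gamma^2=g_1^2+2q+2q_*,\qquad \Gamma=\gamma^3L(\bar e),\qquad b=g_1^2\big(\sqrt pL(p)+\sqrt{p_*}L(p_*)\big).
$$
Then $|g|^2\le2\gamma^2\lesssim\bar e\lesssim e+\gamma^2$. Let $\av$ denote the average over rotations of $v_*$ about the first axis. Since $\av|g|^2=\gamma^2$, we have $\av|g|^j\approx\gamma^j$ for $j>0$. The weak form of $\Q$ is
$$
\int\Q(F,F)\psi\,dv=\frac12\iint FF_*\Delta\psi\,dvdv_*,\qquad \Delta\psi=|g|\int(\psi'+\psi'_*-\psi-\psi_*)\,d\omega .
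$$
For plane symmetric distributions we may replace $\Delta\psi$ by $\av\Delta\psi$.

A coordinate of $\omega$ is uniformly distributed on $[-1,1]$. Hence $v_1'$ is uniform on an interval of length $|g|$. Likewise $e'=\bar e-e'_*$ is uniform on the interval with center $\bar e/2$ and half-length $|v+v_*||g|/4$. This interval contains $e$ and $e_*$.

\begin{lem}\label{l21}
(1) If $|\psi|\le eL(e)$ everywhere and $|\nabla_v^2\psi|\le L(e)$ on $\{q\le p\}$, then $|\Delta\psi|\lesssim\Gamma$.

(2) $|\Delta W(e)|\lesssim\Gamma$.

(3) There is $c>0$ such that $\Delta W(e)\le-c\Gamma$ whenever $e_*\le A$ and $e$ is large enough in terms of $A$.
\end{lem}

\begin{proof}
(1) If $\gamma^2/\bar e$ is small, then $q\le p$ and $e\approx\bar e$ on the ball with diameter $[v,v_*]$, and we expand $\psi$ to second order at its center. Otherwise we use $|\psi|\le\bar eL(\bar e)$ at the four velocities.

(2) The function $\varphi(z)=W(z)+W(\bar e-z)$ is convex and symmetric about $\bar e/2$, and
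$$
\Delta W(e)=|g|\int\big(\varphi(e')-\varphi(e_*)\big)\,d\omega .
$$
On $[\bar e/4,3\bar e/4]$ we have $\varphi''\approx L(\bar e)/\bar e$. Also $\varphi(0)-\varphi(\bar e/2)\le\int_0^{\bar e}L\,dz\lesssim\bar eL(\bar e)$. Hence
$$
0\le\varphi(\bar e/2+d)-\varphi(\bar e/2)\lesssim d^2L(\bar e)/\bar e,\qquad |d|\le\bar e/2 .
$$
Both $e'$ and $e_*$ correspond to $|d|\lesssim\gamma\sqrt{\bar e}$, which gives the claim.

(3) The mean of $\varphi(e')$ is at most the mean of $\varphi$ over $[0,\bar e]$, which is at most $\varphi(0)-c\bar eL(\bar e)$. On the other hand $\varphi(0)-\varphi(e_*)\le AW'(\bar e)\lesssim A\bar e^{1/4}L(\bar e)$. Since $\br x\le A$, we have $|g|\approx\gamma\approx\sqrt{\bar e}$ for large $e$.
\end{proof}

The next lemma relies on the rotational symmetry.

\begin{lem}\label{l22}
There are absolute constants $\alpha,c_0,c>0$ such that
$$
\av\Delta\big(qL(q)\big)\le-c\gamma^3L(\gamma^2)\qquad\text{if }|g_1|\le c_0\gamma .
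$$
\end{lem}

\begin{proof}
First let $g_1=0$ and $\alpha=0$. We may assume $q_*=sq$ with $0\le s\le1$. Now $L$ is increasing and concave, with $L(0)=0$. So for some $a\in[0,1]$,
$$
zL(z)\le qL(q)\Big(a\frac zq+(1-a)\frac{z^2}{q^2}\Big),\qquad q_*L(q_*)\ge s^2qL(q).
$$
It therefore suffices to prove that
\begin{equation}\label{mj}
m_j:=\frac1{\av|g|}\av\Big(|g|\int\frac{(q')^j+(q'_*)^j}{q^j}\,d\omega\Big)\le1+s^2-c,\qquad j=1,2 .
\end{equation}

Normalize $|v_\perp|=1$ and put $S=1+s$. Then $|g|^2=S+\xi$, where $\xi$ is symmetrically distributed under rotation and $\av\xi^2=2s$. Thus
$$
\av(\xi|g|)=\av\frac{\xi^2}{\sqrt{S+\xi}+\sqrt{S-\xi}}\ge\frac s{\sqrt S},\qquad u:=\frac{\av|g|^3}{\av|g|}\ge S+\frac sS\ge1+\frac32s .
$$
The outgoing transverse velocities are $w\pm|g|\omega_\perp/2$, with $|w|^2=S/2-|g|^2/4$. The means of $|\omega_\perp|^2$ and $|\omega_\perp|^4$ are $2/3$ and $8/15$. Hence
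\begin{align*}
\int(|v'_\perp|^2+|v'_{*\perp}|^2)\,d\omega&=S-\frac{|g|^2}6,\\
\int(|v'_\perp|^4+|v'_{*\perp}|^4)\,d\omega&=2|w|^4+\frac43|w|^2|g|^2+\frac{|g|^4}{15}=\frac{S^2}2+\frac{S|g|^2}6-\frac{17|g|^4}{120}.
\end{align*}
So $m_1=S-u/6$, and Jensen's inequality gives $m_2\le S^2/2+Su/6-17u^2/120$. The last expression decreases for $u\ge S$. Inserting $u\ge1+3s/2$, we find
$$
1+s^2-m_1\ge s^2-\frac34s+\frac16,\qquad 1+s^2-m_2\ge\frac{273s^2-476s+228}{480}.
$$
Both quadratics have negative discriminant. This proves \eqref{mj}.

In general, only arguments $z\lesssim\gamma^2$ occur in $\Delta(qL(q))$. Passing from exponent $0$ to exponent $\alpha$ multiplies $zL(z)/(\gamma^2L(\gamma^2))=O(z/\gamma^2)$ by $((\lambda+\gamma^2)/(\lambda+z))^{3\alpha}$. This is a change of size $O(\alpha)$, uniformly in $\lambda$. Also $|\nabla_v(qL(q))|\lesssim\gamma L(\gamma^2)$ in this range. So $\av\Delta(qL(q))/(\gamma^3L(\gamma^2))$ differs from its value at $\alpha=g_1=0$ by $O(\alpha+|g_1|/\gamma)$.
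\end{proof}

From now on $\alpha$ is fixed.

\begin{lem}\label{l23}
There are absolute constants $K_1,K_2,c_0,c,C>0$ such that the function
$$
\Psi=K_1qL(e)+K_2qL(q)
$$
satisfies $0\le\Psi\lesssim eL(e)$ and
\begin{equation}\label{corr}
\av\Delta\big(W(e)+\Psi\big)\le-c\Gamma+Cb\,1_{\{|g_1|>c_0\gamma\}} .
\end{equation}
\end{lem}

\begin{proof}
We have $\Delta q=-|g|(|g|^2-3g_1^2)/12$. If $\gamma^2/\bar e$ is small, then at all four velocities $L(e)=L(\bar e/2)(1+O(\gamma/\sqrt{\bar e}))$ and $q\lesssim\gamma^2$. After decreasing $c_0$ we obtain
$$
\av\Delta(qL(e))\le-c\Gamma\qquad\text{if }|g_1|\le c_0\gamma\text{ and }\gamma^2\le c_0\bar e .
$$
By Lemmas \ref{l21}(2) and \ref{l22}, a large $K_1$ gives \eqref{corr} in this range, for every $K_2\ge0$.

If $|g_1|\le c_0\gamma$ and $\gamma^2>c_0\bar e$, then $\gamma^3L(\gamma^2)\approx\Gamma$, while $|\Delta(W(e)+K_1qL(e))|\lesssim\Gamma$. A large $K_2$ gives \eqref{corr} here.

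If $|g_1|>c_0\gamma$, then $\bar e\approx p+p_*$, and
$$
|\Delta(W(e)+\Psi)|+\Gamma\lesssim\Gamma+\gamma^3L(\gamma^2)\lesssim\gamma^2\sqrt{\bar e}L(\bar e)\lesssim b.
$$
This completes the proof.
\end{proof}

\section{Energy tail}\label{s3}

In this section we prove \eqref{tail} for bounded solutions, with a constant independent of the pointwise bound. To allow for approximation we use the softened potential
\begin{equation}\label{soft}
\Phi=(\eps^2+x^2)^{1/2}*\rho,\qquad 0\le\eps\le\eps_0 .
\end{equation}
Let $F$ be a plane symmetric solution of \eqref{g1}, \eqref{soft} of mass one. Assume that on each interval $[0,T]$,
\begin{equation}\label{class}
0\le F\le C_T\br{x,v}^{-12},\qquad \int(e+|\log F|)F\,dxdv\le C_0 .
\end{equation}
The first bound only serves to justify the computations. It makes the force Lipschitz and all the integrals below finite, and $F$ is absolutely continuous along almost every characteristic.

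\begin{lem}\label{l31}
If $\eps_0$ is small in terms of $C_0$, then \eqref{tail} holds with $C=C(\kappa,C_0)$.
\end{lem}

Let $m(t,x)=\int_{-\infty}^x\rho\,dy$. By the second bound in \eqref{class}, the mass of an interval of length $r\le1/2$ is $O(1/|\log r|)$, and the mass outside $[-x,x]$ is $O(1/\br x)$. So $\dx\Phi-(2m-1)$ is uniformly small when $\eps_0$ is small. Since $\int_0^12|m-m'|\,dm'\ge1/2$ and $\D e=\D p=v_1(x/\br x-\dx\Phi)$, we get
\begin{equation}\label{force}
|\dx\Phi|\le1,\qquad |\D e|\lesssim\frac{|v_1|}{\br x},\qquad \int\sgn(x-y)\big(\dx\Phi(x)-\dx\Phi(y)\big)\rho(y)\,dy\ge\frac14 .
\end{equation}

Fix $T>0$ and $R\ge1$, and use the weights of Section \ref{s2} with
$$
\lambda=\lambda(t)=R+(T-t)^{3/2}.
$$
In this section $\int$ without a differential is taken over $(t,x,v)\in(0,T)\times\R\times\R^3$, and $\iint$ includes $v_*$ as well. Set
$$
\cM=\sup_{t\le T}\int FW(e)\,dxdv,\qquad \cA=\int F\sqrt eL(e),\qquad \cC=\iint FF_*\Gamma,\qquad \cX=\cM+\cA+\cC .
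$$

We will choose four parameters in turn: $\eta$ small, $\delta$ small, $A$ large, and a large dyadic number $V_0$. Constants in $\lesssim$ depend only on $\kappa$ and $C_0$. Constants $C_*$ may also depend on the four parameters, but not on $R$, $T$ or $\eps$. A term is \emph{negligible} if it is bounded by $C_*R^{-\alpha}$. We write $a\preceq b$ if $a\lesssim b+C_*R^{-\alpha}$.

Since $\int_0^T\lambda^{-2/3-\alpha}dt\lesssim R^{-\alpha}$, the integral of $F$ against any function bounded by $C_*e/\lambda$ is negligible. By \eqref{w1}, this covers the contribution of a region $\{e\le C_*\}$ to the integrals against $F$ below. Next, $|\lambda'|\lesssim\lambda^{1/3}$. Treating the cases $\sqrt e\le\delta\lambda^{2/3}$ and $\sqrt e>\delta\lambda^{2/3}$ separately, we find
\begin{equation}\label{time}
\frac{|\lambda'|}\lambda\,eL(e)\lesssim\delta\sqrt eL(e)+C_*\lambda^{-2/3-\alpha}e .
\end{equation}
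So the terms in which $\D$ falls on $\lambda$ will contribute $\preceq\delta\cA$.

Finally, let $\psi(t,x,v)$ satisfy the two bounds of Lemma \ref{l21}(1) with an extra factor $a$. Testing \eqref{g1} against $\psi$ gives
\begin{equation}\label{test}
\Big|\int F\,\D\psi\Big|\lesssim a(\cM+\cC).
\end{equation}

\subsection{Interaction part}

We begin with a local gain of moments of the type found in \cite{LP}.

\begin{lem}\label{l32}
We have
$$
\cF:=\int F1_{\{|x|\le2A\}}v_1^2\sqrt eL(e)\preceq A\cX,\qquad \cR:=\int Fe^{1/4}L(e)\frac{|v_1|}{\br x}\preceq\frac\cX A .
$$
\end{lem}

\begin{proof}
For $r\ge1$, apply \eqref{test} to $\psi=\arctan(x/r)v_1\sqrt eL(e)$. By \eqref{force} and \eqref{time},
$$
\int F\frac r{r^2+x^2}v_1^2\sqrt eL(e)\preceq\cX .
$$
The choice $r=A$ bounds $\cF$. For $\cR$, take $r=1$ and use
$$
e^{1/4}\frac{|v_1|}{\br x}\le\frac{v_1^2\sqrt e}{A\br x^2}+A,\qquad A\le\frac{\sqrt e}A\quad\text{for }e\ge A^4 .
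$$
The region $e<A^4$ is negligible.
\end{proof}

We divide the gas into a core and a remainder:
$$
F^c=\min\{F,A\}\,\zeta(2e/A),\qquad F^r=F-F^c .
$$
The core is bounded by $A$ and supported in $\{e\le A\}$. Consequently, the integral of $FF^c_*$ against any function bounded by $C_*\bar e/\lambda$ is negligible. The remainder has mass $O(1/\log A)$ at every time, by \eqref{class}.

\begin{lem}\label{l33}
We have $\displaystyle\cB:=\iint F^rF^r_*\,b\preceq\frac{\cX}{\log A}$.
\end{lem}

\begin{proof}
Let $\mu_+(t,x)$ and $\mu_-(t,x)$ be the masses of $F^r$ to the right and to the left of $x$. Collisions conserve mass, so
$$
\D\mu_\pm=\mp\int g_1F^r_*\,dv_*+\int_{\pm(y-x)>0}s(t,y)\,dy,\qquad s=-\int\D F^c\,dv .
$$
The source $s$ vanishes for $|y|\ge A$. Dropping the gain term gives
$$
-\D F^c\le\kappa F^c\nu(F)+C_*1_{\{e\le A\}} .
$$
Hence $\int\max\{s,0\}\,dy\le C_*$ at every time.

Put $h=v_1\sqrt pL(p)$ and $\zeta_A=\zeta(x/A)$. Let $\vartheta(x)$ increase from $0$ for $x\le-A$ to $1$ for $x\ge A$, with $\vartheta'\lesssim1/A$. We apply \eqref{test}, with $a\lesssim1/\log A$, to
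$$
\psi=c_+\mu_++c_-\mu_-,\qquad c_+=\vartheta h+2\zeta_ApL(p),\qquad c_-=(\vartheta-1)h+2\zeta_ApL(p).
$$
We have $c_+\ge0$ for $x\le A$, and $c_-\ge0$ for $x\ge-A$. So the negative part of $s$ has a favorable sign wherever it occurs, and
$$
\D\psi\le-h\int g_1F^r_*\,dv_*+C_*1_{\{|x|\le2A\}}pL(p)+\mu_+\D c_++\mu_-\D c_- .
$$
For $|x|\le2A$ and $p$ large we have $C_*pL(p)\le A^{-2}v_1^2\sqrt eL(e)$, and bounded $p$ is negligible. So the second term contributes $\preceq A^{-2}\cF$. In the same way,
$$
\int F|\D c_\pm|\preceq A^{-1}\cF+\cA\preceq\cX .
$$
It follows that $\iint FF^r_*g_1h\preceq\cX/\log A$. Replacing $F$ by $F^r$ is a negligible change. We then symmetrize in $v$ and $v_*$. Since $\partial_{v_1}h\ge\sqrt pL(p)$, we have $g_1(h-h_*)\gtrsim b$, and the lemma follows.
\end{proof}

The next estimate expresses that gravity forces every particle to collide.

\begin{lem}\label{l34}
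We have $\displaystyle\cA\preceq\cM+\cC+\Big(\delta+\frac1{\log A}\Big)\cX$.
\end{lem}

\begin{proof}
Let
$$
Z(t,x,v_1)=\int\sgn(x-y)(v_1-w_1)F(t,y,w)\,dydw .
$$
This is affine in $v_1$, with bounded coefficients. By the local conservation laws and \eqref{force},
$$
\D Z\le2\int g_1^2F_*\,dv_*-\frac14 .
$$
Applying \eqref{test} to $Z\sqrt eL(e)$, we get
$$
\cA\preceq\iint FF_*g_1^2\sqrt eL(e)+\cM+\cC+\delta\cA+\cR .
$$
In the double integral, the part $F^cF_*$ is negligible. In the part $F^rF^c_*$, either $e\le C_*$, or $\gamma^2\approx\bar e\approx e$ and the integrand is $O(\Gamma)$. In the part $F^rF^r_*$ we use $g_1^2\sqrt eL(e)\lesssim b+\Gamma$. Indeed, $e\approx p$ if $q\le p$, and $\gamma^2\approx\bar e$ otherwise. Lemmas \ref{l32} and \ref{l33} finish the proof.
\end{proof}

\subsection{Free flight part}

Let $X(s;t,x,a)$ be the position at time $s$ of the characteristic which has position $x$ and velocity $v_1=a$ at time $t$. Put $\cE(t,x)=\int eF\,dv$, so that $\int\cE\,dx\le C_0$. For $z\ge1$, define
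$$
\tau_z(t,x,a)=\frac1{\sqrt z}\int_t^T\Big(1+\frac{\delta(s-t)}{\sqrt z}\Big)^{-3}\cE\big(s,X(s;t,x,a)\big)\,ds .
$$
This measures the expected number of collisions with particles of energy $\gtrsim z$ during the next $1/\delta$ orbital periods. Differentiating, we have
\begin{equation}\label{tau}
\D\tau_z=-\frac\cE{\sqrt z}+O\Big(\frac{\delta\tau_z}{\sqrt z}\Big),\qquad |z\partial_z\tau_z|\lesssim\tau_z .
\end{equation}

\begin{lem}\label{l35}
Let $\Omega_V=\{(y,a):|y|\le2A,\ \sqrt\eta V/2\le|a|\le4V\}$. For fixed $\eta,\delta,A$,
$$
\int_{\Omega_V}\tau_{V^2}(t,y,a)\,dyda=o(V)\qquad\text{as }V\to\infty,
$$
uniformly in $t$, $T$, $\eps$ and in the solution $F$.
\end{lem}

\begin{proof}
Consider the image of $\Omega_V$ at time $t+Vr$ under the characteristic flow. Let $V\ell_V(r)$ be the supremum over $x$ of the measure of its section at position $x$. The flow preserves area, so the integral is at most
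$$
C_0V\int_0^\infty(1+\delta r)^{-3}\ell_V(r)\,dr .
$$
Since $|\dx\Phi|\le1$, we have $\ell_V(r)\le2(4+r)$. By dominated convergence, it suffices to bound $\ell_V(r)$, for each $r>0$, by a quantity independent of $t$, $\eps$ and $F$ that tends to zero.

The rescaled characteristics $Y(r)=V^{-2}X(t+Vr)$ satisfy
$$
|Y''|\le1,\qquad |Y''+\sgn Y|\lesssim\frac1{V^2|Y|},\qquad |Y(0)|\le\frac{2A}{V^2}.
$$
Any limit as $V\to\infty$ solves $Y''=-\sgn Y$ away from $Y=0$, with $Y(0)=0$, $Y'(0)=\beta$ and $\sqrt\eta/2\le|\beta|\le4$. It crosses zero with speed $|\beta|$, so it is the periodic orbit
$$
|Y(r)|=\tfrac12\big(r-2j|\beta|\big)\big((2j+2)|\beta|-r\big),\qquad 2j|\beta|\le r\le(2j+2)|\beta| .
$$
Fix $r>0$. The points $(Y(r),Y'(r))$ of these orbits form a compact set $\Sigma_r$. Only finitely many $j$ occur, and each of the polynomials above is nonconstant in $|\beta|$. Hence every vertical section of $\Sigma_r$ is finite. By compactness, the vertical sections of the $d$-neighborhood of $\Sigma_r$ have measure tending to zero uniformly as $d\to0$. The rescaled image of $\Omega_V$ lies in such a neighborhood, with $d=d(V,r)\to0$.
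\end{proof}

Lemma \ref{l35} is an average over positions at a fixed time. Fast particles could conceivably be scattered only at the exceptional positions. The next lemma excludes this. For dyadic $V\ge V_0$, put $G_V=1-\exp(-\tau_{V^2})$, and define
\begin{gather*}
\mathcal S=\big\{(v,a):1\le|v|\le2,\ v_1^2\ge\eta/2,\ \sqrt\eta\le|a|\le3,\ |a-v_1|\ge\sqrt\eta\big\},\\
\cG=\sum_V\int F1_{\{|x|\le A\}}V^2L(V^2)\Big(\int_\R1_{\mathcal S}\Big(\frac vV,\frac aV\Big)G_V(t,x,a)\,da\Big).
\end{gather*}

\begin{lem}\label{l36}
We have $\cG\preceq o(1)\cX$, where $o(1)\to0$ as $V_0\to\infty$ for fixed $\eta,\delta,A$.
\end{lem}

\begin{proof}
Let $\phi_0\ge0$ be a smooth plane symmetric function which equals $1$ on $\mathcal S$ and is supported in
$$
\{1/2\le|v|\le4,\ v_1^2\ge\eta/4,\ \sqrt\eta/2\le|a|\le4\}.
$$
Put $\phi=\eta^{-1}(v_1-a)\phi_0$, so that $(v_1-a)\phi\ge1_{\mathcal S}$. Define
\begin{gather*}
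P_V(t,x,a)=\int_{-\infty}^x\zeta_A(y)G_V(t,y,a)\,dy,\\
\psi=\sum_VVL(V^2)\zeta_A(x)\int_\R\phi\Big(\frac vV,\frac aV\Big)P_V(t,x,a)\,da .
\end{gather*}
At each point only a bounded number of terms are nonzero, and for them $e\approx V^2$. By Lemma \ref{l35}, the inequality \eqref{test} holds for $\psi$ with a factor $o(1)$.

Let $J_V=(\dt+a\partial_y-\partial_y\Phi\,\partial_a)G_V$. By \eqref{tau}, $|J_V|\lesssim(1+\cE)/V$. Moreover,
$$
(\dt+v_1\dx)P_V=(v_1-a)\zeta_AG_V+\int_{-\infty}^x\big(a\zeta_A'G_V+\zeta_A\partial_y\Phi\,\partial_aG_V+\zeta_AJ_V\big)\,dy .
$$
The first term contributes at least $\cG$ to $\int F\,\D\psi$. We integrate the other three against $\phi\,da$, moving $\partial_a$ onto $\phi$. By Lemma \ref{l35} the results are $o(V^2)$, $o(1)$ and $O_{\eta,A}(1)$, respectively. So they contribute $o(1)V^3L(V^2)$ to $\D\psi$. The same bound holds when $\D$ falls on $\zeta_A(x)$, on $\phi$ or on $\lambda$.

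These errors are supported where $|x|\le2A$ and $\eta V^3L(V^2)\lesssim v_1^2\sqrt eL(e)$. Therefore
$$
\cG\le o(1)(\cM+\cC+\cF),
$$
and Lemma \ref{l32} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l31}]
Let $K=C_1\eta^{-2}$, with $C_1$ large in terms of $\kappa$, and put
$$
\chi=1-\Big(1-\zeta\Big(\frac p{\eta e}\Big)\Big)\exp\big(-K\tau_e(t,x,v_1)\big),\qquad \psi=W(e)+\chi\Psi .
$$
Then $0\le\chi\le1$, $\chi=1$ on $\{p\le\eta e\}$, and $\psi\approx W(e)$. We use \eqref{w2}, \eqref{force}, \eqref{tau} and the bound $s\exp(-s)\le1$ to obtain
\begin{equation}\label{trans}
\D\psi\le-K(1-\chi)\Psi\frac\cE{\sqrt e}+C\Big(\delta\sqrt e+\frac{|\lambda'|}\lambda e+\frac{e^{1/4}|v_1|}{\eta\br x}\Big)L(e).
\end{equation}
The last term contributes $\preceq\delta\cA+\eta^{-1}\cR$.

The collision term is $\frac\kappa2\iint FF_*\av\Delta\psi$. By symmetry we may replace $FF_*$ by
$$
F^rF^r_*+(F+F^r)F^c_* .
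$$
Since $\chi\le1$ after the collision, every pair satisfies
\begin{equation}\label{switch}
\Delta\psi\le\Delta(W(e)+\Psi)+|g|\big((1-\chi)\Psi+(1-\chi_*)\Psi_*\big).
\end{equation}

\emph{Step 1. Two particles of the remainder.} By Lemma \ref{l23}, the first term in \eqref{switch} has average at most $-c\Gamma+Cb$. By symmetry, it remains to treat $|g|(1-\chi)\Psi$.

If $e_*\ge\eta^2e$, then $|g|\lesssim\eta^{-2}e_*/\sqrt e$. After integration in $v_*$, this part is absorbed by the negative term in \eqref{trans}.

If $e_*<\eta^2e$ and $\chi<1$, then $p\ge\eta e$ and $\br x+v_{*1}^2/2\le\eta^2e$. For small $\eta$ this forces $g_1^2\gtrsim\eta e$, and so
$$
|g|\Psi\lesssim e^{3/2}L(e)\lesssim\eta^{-3}b .
$$
The total error in this step is therefore $O(\eta^{-3}\cB)$.

\emph{Step 2. The particle $v_*$ belongs to the core.} Now $\br x\le e_*\le A$. The pairs with $|v|<V_0$ contribute negligibly, both to the collision term and to $\cC$. Let $|v|\ge V_0$, and choose the dyadic $V$ with $V\le|v|<2V$. For large $V_0$ we have
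$$
\bar e\le3V^2,\qquad |g|\approx\gamma\approx V,\qquad \Gamma\approx V^3L(V^2).
$$

If $p\le\eta e$, then $\chi=1$, and $|g_1|\le c_0\gamma$ for small $\eta$. By \eqref{corr} and \eqref{switch}, $\av\Delta\psi\le-c\Gamma+\Psi_*\av|g|$. The last term is negligible.

If $p>\eta e$, then $v_1^2\ge\eta V^2/2$. We discard the incoming correctors and use Lemma \ref{l21}(3):
$$
\Delta\psi\le-c\Gamma+CV^2L(V^2)\,|g|\int\chi'\,d\omega .
$$
The outgoing component $a=v_1'$ is uniform on a subinterval of $[-3V,3V]$ of length $|g|$. The values with $|a|\le4\sqrt\eta V$ or $|a-v_1|\le\sqrt\eta V$ contribute $O(\sqrt\eta\,\Gamma)$. We now fix $\eta$ so small that this is at most $c\Gamma/2$.

For the other values, $(v/V,a/V)\in\mathcal S$, $p'\ge2\eta e'$ and $\eta V^2\le e'\le3V^2$. Hence $\tau_{e'}\le C_\eta\tau_{V^2}$ and $\chi'\le C_\eta G_V(t,x,a)$. Since $\int F^c_*\,dv_*\le C_A1_{\{|x|\le A\}}$, these values contribute at most $C_{\eta,A}\cG$.

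\emph{Step 3. Conclusion.} In every non-negligible case we have kept a negative multiple of $\Gamma$. We integrate over $[0,t]$, bound the errors by their integrals over $[0,T]$, and take the supremum in $t$. With $I_0=\int F_0W(e)|_{t=0}\,dxdv$, this gives
$$
\cM+\cC\preceq I_0+\delta\cA+\eta^{-1}\cR+\eta^{-3}\cB+C_{\eta,A}\cG .
$$
By Lemmas \ref{l32}--\ref{l34} and \ref{l36},
$$
\cX\preceq I_0+\Big(\delta+\frac{\eta^{-3}}{\log A}+o(1)\Big)\cX .
$$
We choose $\delta$, then $A$, then $V_0$, so that the last term is absorbed. Thus $\cM\le C(I_0+R^{-\alpha})$. Since $\lambda(0)=R+T^{3/2}$ and $\lambda(T)=R$, the estimate \eqref{tail} at time $T$ follows from \eqref{w2}.
\end{proof}

\section{The nonlinear system}\label{s4}

\subsection{Global existence}

We first solve the softened system, following Zhu's argument for the force-free equation. We use his Lemma 4.1 \cite{Zhu}, with exponent $12$. It states that there are $\eta_0\in(0,1)$ and $C$ such that every $f\ge0$ satisfies
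\begin{equation}\label{zhu}
\br v^{12}\Q^+(f,f)\le\|\br v^{12}f\|_{L^\infty_v}\Big((1-\eta_0)\nu(f)+C\int_{\br w\ge\eta_0\br v}|w_1-v_1|f(w)\,dw\Big),
\end{equation}
where $\br v=(1+|v|^2)^{1/2}$. By scaling the velocity, the same holds with the weight $\br{x,v}$ for each fixed $x$. To accommodate the force, we replace the sign function in Zhu's interaction functional by an angle in phase space.

\begin{lem}\label{l41}
Let $0<\eps\le1$, and let $F_0\in C^1_c$ be as in Theorem \ref{thm1}. Then \eqref{g1}, \eqref{soft} has a global plane symmetric solution. It conserves mass, momentum, center of mass and the softened energy, and it satisfies the entropy inequality in \eqref{EH}. It obeys \eqref{class}, with $C_0$ depending only on upper bounds for $E(F_0)$ and $H(F_0)$.
\end{lem}

\begin{proof}
Replace the kernel $|g|$ by $B_n=|g|1_{\{|g|\le n\}}$. The resulting operator $\Q_n$ is a bounded bilinear map on $C^1$ with weight $\br{x,v}^{12}$. The force is smooth in $x$, with Lipschitz constant at most $1/\eps$. Iteration along characteristics gives a unique local nonnegative $C^1$ solution, which is plane symmetric. The derivatives obey linear estimates, so the solution continues as long as $U(t)=\sup_{x,v}\br{x,v}^{12}F$ stays bounded.

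The conservation laws and the H-theorem hold. The center of mass is zero, so $\int|x|\rho\,dx\le\iint|x-y|\rho\rho\,dxdy$. This gives the second bound in \eqref{class} and a bound on $\int\cD\,dt$. We now bound $U$ on $[0,T]$, independently of $n$. Put
$$
\mathcal N=\int B_nFF_*,\qquad \cK=\int B_n|FF_*-F'F'_*|,
$$
with integration in all variables, for $t\le T$ in the interval of existence. The Cauchy-Schwarz inequality and the dissipation bound give $\cK^2\lesssim\mathcal N$. Since $\int|\omega_1|\,d\omega=1/2$, exchanging incoming and outgoing velocities gives
$$
\frac{\mathcal N}2\le\cK+\int|g_1|FF_* .
$$

Let $\Theta(z,u)=\arctan(u/z)$, evaluated at the relative position and velocity of two characteristics. It jumps by $+\pi$ at each crossing, and between crossings its derivative is $O(1/\eps)$. Differentiating $\int\Theta(x-y,v_1-w_1)F(x,v)F(y,w)\,dxdvdydw$ therefore gives
$$
\int|g_1|FF_*\lesssim1+T/\eps+\cK .
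$$
Hence $\mathcal N+\cK\le C_{T,\eps}$.

Fix a characteristic $(X(t),V(t))$. Let $j(t)$ be the integral in \eqref{zhu} along it, with the weight $\br{x,v}$. For small $r>0$ we test the equation for $F(t,y,w)$ against
$$
\Theta(y-X,w_1-V_1)\,\zeta\Big(\frac{y-X}r\Big)\Big(1-\zeta\Big(\frac{2\br{y,w}}{\eta_0\br{X,V}}\Big)\Big).
$$
On its support $|w_1-V_1|\lesssim\br{y,w}$. So for every time interval $I$,
$$
\int_Ij\,dt\lesssim\frac1{|\log r|}+\frac{|I|}{\eps r}+\int_I\|\Q_n(F,F)\|_{L^1_{x,v}}\,dt .
$$
By the bound on $\cK$, we can divide the time interval into pieces on which $\int_I(1+j)\,dt$ is as small as we like, for all characteristics. The number of pieces is bounded independently of $n$.

Apply \eqref{zhu} at the point $v$ to $f(w)=F(t,x,w)1_{\{|w-v|\le n\}}$. Here $\Q_n^+(F,F)(v)\le\Q^+(f,f)(v)$, and $\nu(f)(v)$ is exactly the truncated collision frequency $\nu_n$. For $u=\br{x,v}^{12}F$ and $U_I=\sup_IU$, we obtain
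$$
\D u+\kappa\nu_nu\le(1-\eta_0)U_I\kappa\nu_n+CU_I(1+j).
$$
On each piece $I=[t_0,t_1]$ this yields
$$
U_I\le\max\{U(t_0),(1-\eta_0)U_I\}+\eta_0U_I/2,
$$
and so $U_I\le2U(t_0)$. The truncated solutions are thus global, with $U\le C_{T,\eps}$ on $[0,T]$.

By the averaging lemma \cite{DLM}, their velocity averages converge almost everywhere along a subsequence as $n\to\infty$. With the pointwise bound, this lets us pass to the limit in the equation and in the conservation laws. The entropy inequality passes to the limit by convexity, as in \cite{DL3}.
\end{proof}

The pointwise bound just obtained degenerates as $\eps\to0$, but \eqref{tail} does not. To pass to the limit we use the stability theorem of DiPerna and Lions \cite{DL1,DL3}, in the form with a force field due to Lions \cite[Parts I and III]{Lions}; see also \cite{Mis}.

\begin{lem}[\cite{DL1,DL3,Lions}]\label{l42}
Let $F_n$ be renormalized solutions of \eqref{g1}, \eqref{soft} of mass one on a compact time interval $I$, with $0\le\eps_n\to0$. Suppose that
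$$
\sup_{t\in I}\int(e+|\log F_n|)F_n\,dxdv+\int_I\cD(F_n)\,dt\le C .
$$
Then the following hold along a subsequence.

(1) $F_n(t)\rightharpoonup F(t)$ in $L^1$ for every $t\in I$, where $F$ is a renormalized solution of \eqref{g1}--\eqref{g2}.

(2) $\int_J\cD(F)\,dt\le\liminf\int_J\cD(F_n)\,dt$ for every interval $J\subset I$.

(3) $\nu(F_n)\to\nu(F)$ and $\Q^+(F_n,F_n)\to\Q^+(F,F)$ locally in measure, and the sequence $\Q(F_n,F_n)/(1+F_n)$ is weakly relatively compact in $L^1_{\rm loc}$.
\end{lem}

The cited works use three space variables. Their compactness arguments are local in $x$, so they apply to solutions independent of $x_2$ and $x_3$. The conditions needed on the field are immediate here: $|\dx\Phi_n|\le1$, $\|\dx^2\Phi_n\|_{L^1_x}\le2$, and $\dx\Phi_n(t)$ converges uniformly whenever $\rho_n(t)$ converges weakly in $L^1$.

\begin{proof}[Proof of Theorem \ref{thm1}]
By truncation, mollification and recentering, choose data $F_{0,\eps}$ as in Lemma \ref{l41} such that
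$$
\int e|F_{0,\eps}-F_0|\,dxdv\to0,\qquad H(F_{0,\eps})\to H(F_0).
$$
The corresponding solutions $F_\eps$ satisfy \eqref{class} with a common $C_0$. By Lemma \ref{l31}, they satisfy \eqref{tail} with a common $C$. Lemma \ref{l42} and a diagonal argument give a global renormalized solution $F$. It inherits \eqref{tail} and the entropy inequality by lower semicontinuity.

By \eqref{tail}, the integrals $\int_{e>R}eF_\eps(t)\,dxdv$ tend to zero as $R\to\infty$, uniformly along the sequence. So the momentum, the center of mass, the kinetic energy and the potential energy all converge, for every $t$. This proves the conservation laws.
\end{proof}

\subsection{The long time behavior}

It remains to identify the solutions without dissipation. No regularity is available for them in advance.

\begin{lem}\label{l43}
Let $F$ be a plane symmetric renormalized solution of \eqref{g1}--\eqref{g2} on an open time interval, with mass one, zero momentum and zero center of mass. If $\cD(F)=0$ almost everywhere, then $F=M_\theta$ for a constant $\theta>0$.
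\end{lem}

\begin{proof}
At almost every $(t,x)$, either $F=0$, or $F$ is a Maxwellian with density $\rho$, mean velocity $(u,0,0)$ and temperature $\theta$. Hence $\Q(F,F)=0$. For almost every fixed $v_\perp$, the function $F(\cdot,v_\perp)$ is then a renormalized solution of $\D f=0$.

The field $(v_1,-\dx\Phi)$ is divergence free and lies in $L^\infty_tW^{1,1}_{\rm loc}$. By \cite{DL2}, bounded continuous functions of one or several such solutions are again solutions. Take two values of $v_\perp$ with transverse energies $q_1<q_2$, and let $f_1,f_2$ be the corresponding sections of $F$. Letting $d\to0$ in $f_2/(f_1+d)\le1$, we see that
$$
1_{\{\rho>0\}}\exp\big(-(q_2-q_1)/\theta\big)
$$
is annihilated by $\D$. It does not depend on $v_1$, so it is constant. Thus $\rho>0$ almost everywhere, $\theta$ is constant, and
$$
f:=f_1=c_1\rho\exp\big(-(v_1-u)^2/(2\theta)\big).
$$

We next show that $\log f\in L^1_{\rm loc}$. Put $\psi_d=(\log(3+1/(f+d)))^{1/2}$, so that $\D\psi_d=0$. The identity $|\partial_{v_1}\log f|^2=(2/\theta)\log(c_1\rho/f)$ gives, uniformly in $d$,
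$$
|(\dt+v_1\dx)\psi_d|\le|\partial_{v_1}\psi_d|\le C\log(2+\rho).
$$
For almost every time $s$ we can choose a bounded set $S\subset\R$ of positive measure on which $\log\rho(s,\cdot)$ and $u(s,\cdot)$ are bounded. Let $(t,x)$ range over a compact subset of $\{t>s\}$. Integrate the last inequality along the straight segment from $(s,y)$ to $(t,x)$, and average over $y\in S$.

By Jensen's inequality and $\int\rho\,dx=1$, the average of $\log(2+\rho)$ at an intermediate time $r$ is at most $\log(2+C/(t-r))$. This is integrable in $r$. Letting $d\to0$, we find that for almost every such $(t,x)$ there is a $v_1$ with $|v_1|\le C$ and $f(t,x,v_1)\ge c>0$. Hence $\rho\ge c$ and $u^2\le C\log(2+\rho)$ there. So $\log f\in L^1_{\rm loc}$, and $\D\log f=0$.

Write $\log f=a+uv_1/\theta-v_1^2/(2\theta)$. Comparing powers of $v_1$ gives
$$
\dx u=0,\qquad \dt u+\theta\dx a+\dx\Phi=0,\qquad \theta\dt a=u\,\dx\Phi .
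$$
The momentum is zero, so $u=0$. Therefore $\rho$ is independent of $t$, and $\theta\dx\rho=-\rho\,\dx\Phi$. Since $\dx^2\Phi=2\rho$ and $\dx\Phi(\pm\infty)=\pm1$, we obtain
$$
2\theta\,\dx^2\Phi=1-(\dx\Phi)^2 .
$$
Thus $\dx\Phi=\tanh((x-x_0)/(2\theta))$, and $x_0=0$ because the center of mass is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $t_n\to\infty$, and put $F_n(t)=F(t_n+t)$ for $|t|\le1$. The entropy is bounded below in terms of the mass and energy. By \eqref{EH} the total dissipation is finite, so $\int_{-1}^1\cD(F_n)\,dt\to0$. By Lemma \ref{l42}, a subsequence converges weakly, at every time, to a solution without dissipation.

By \eqref{tail},
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{t\ge0}\int_{e>R}eF(t)\,dxdv=0 .
\end{equation}
So the limit has mass one, zero momentum, zero center of mass and energy $E(F_0)$. By Lemma \ref{l43} and \eqref{sheet}, it equals $M_\theta$ with $\theta=\frac25E(F_0)$.

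We obtain strong convergence as in \cite{Lions}. By the Cauchy-Schwarz inequality,
$$
\int\Big(\sqrt{\Q^+(F_n,F_n)}-\sqrt{\nu(F_n)F_n}\Big)^2dxdv\le C\cD(F_n).
$$
Since $\nu(M_\theta)>0$, Lemma \ref{l42}(3) implies that $F_n\to M_\theta$ locally in measure in $(t,x,v)$. By the same lemma and the renormalized equation, the maps $t\mapsto\log(1+F_n(t))$ are equicontinuous in the sense of distributions. Therefore
$$
F_n(0)\rightharpoonup M_\theta,\qquad \log(1+F_n(0))\rightharpoonup\log(1+M_\theta)\qquad\text{in }L^1 .
$$
The logarithm is strictly concave, so $F_n(0)\to M_\theta$ locally in measure. Equi-integrability and \eqref{tight} now give
$$
\int e\,|F(t_n)-M_\theta|\,dxdv\to0 .
$$
The limit does not depend on the sequence, so the convergence holds as $t\to\infty$. Finally, the difference of the two fields is bounded by $\|F(t)-M_\theta\|_{L^1}$.
\end{proof}

\begin{thebibliography}{99}
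\small

\bibitem{BCP} A. Biryuk, W. Craig, V. Panferov, Strong solutions of the Boltzmann equation in one spatial dimension. C. R. Math. Acad. Sci. Paris 342 (2006), 843--848.

\bibitem{Bony} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann en dimension 1 d'espace. Journ\'ees \'Equations aux d\'eriv\'ees partielles (1987), Exp. XVI.

\bibitem{Camm} G. L. Camm, Self-gravitating star systems. Mon. Not. R. Astron. Soc. 110 (1950), 305--324.

\bibitem{Cer} C. Cercignani, A remarkable estimate for the solutions of the Boltzmann equation. Appl. Math. Lett. 5 (1992), 59--62.

\bibitem{Des} L. Desvillettes, Convergence to equilibrium in large time for Boltzmann and B.G.K. equations. Arch. Rational Mech. Anal. 110 (1990), 73--91.

\bibitem{DD} L. Desvillettes, J. Dolbeault, On long time asymptotics of the Vlasov-Poisson-Boltzmann equation. Comm. Partial Differential Equations 16 (1991), 451--489.

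\bibitem{DV} L. Desvillettes, C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation. Invent. Math. 159 (2005), 245--316.

\bibitem{DL1} R. J. DiPerna, P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability. Ann. of Math. 130 (1989), 321--366.

\bibitem{DL2} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces. Invent. Math. 98 (1989), 511--547.

\bibitem{DLM} R. J. DiPerna, P.-L. Lions, Global weak solutions of Vlasov-Maxwell systems. Comm. Pure Appl. Math. 42 (1989), 729--757.

\bibitem{DL3} R. J. DiPerna, P.-L. Lions, Global solutions of Boltzmann's equation and the entropy inequality. Arch. Rational Mech. Anal. 114 (1991), 47--55.

\bibitem{DFG} R. Douc, G. Fort, A. Guillin, Subgeometric rates of convergence of $f$-ergodic strong Markov processes. Stochastic Process. Appl. 119 (2009), 897--923.

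\bibitem{Guo} Y. Guo, The Vlasov-Poisson-Boltzmann system near Maxwellians. Comm. Pure Appl. Math. 55 (2002), 1104--1135.

\bibitem{JW} M. Joyce, T. Worrakitpoonpon, Relaxation to thermal equilibrium in the self-gravitating sheet model. arXiv:1004.2266.

\bibitem{LYZ} H.-L. Li, T. Yang, M. Zhong, Spectrum analysis and optimal decay rates of the bipolar Vlasov-Poisson-Boltzmann equations. Indiana Univ. Math. J. 65 (2016), 665--725.

\bibitem{LZ} Y. Li, M. Zhong, Green's function and pointwise behaviors of the one-dimensional modified Vlasov-Poisson-Boltzmann system. arXiv preprint, March 2023.

\bibitem{Lions} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications, I, II, III. J. Math. Kyoto Univ. 34 (1994), 391--427, 429--461, 539--584.

\bibitem{LP} P.-L. Lions, B. Perthame, Lemmes de moments, de moyenne et de dispersion. C. R. Acad. Sci. Paris S\'er. I 314 (1992), 801--806.

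\bibitem{LY} T.-P. Liu, S.-H. Yu, The Green's function and large-time behavior of solutions for the one-dimensional Boltzmann equation. Comm. Pure Appl. Math. 57 (2004), 1543--1608.

\bibitem{Mis} S. Mischler, On the initial boundary value problem for the Vlasov-Poisson-Boltzmann system. Comm. Math. Phys. 210 (2000), 447--466.

\bibitem{Pov} A. Ya. Povzner, On the Boltzmann equation in the kinetic theory of gases. Mat. Sb. 58 (1962), 65--86.

\bibitem{Ryb} G. B. Rybicki, Exact statistical mechanics of a one-dimensional self-gravitating system. Astrophys. Space Sci. 14 (1971), 56--72.

\bibitem{Spi} L. Spitzer, The dynamics of the interstellar medium, III. Galactic distribution. Astrophys. J. 95 (1942), 329--344.

\bibitem{Wyn} D. Wynter, Global well-posedness and large data estimates for the 1D Boltzmann equation. arXiv:2305.07626.

\bibitem{Zhu} Y. Zhu, Unconditional pointwise bounds for the hard-sphere Boltzmann equation in space dimension one. arXiv:2612.02164.

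\end{thebibliography}

\end{document}
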